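\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\title{The algebra of $Spin_N(\C)$ conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $N\geq 5$ and every smooth marked curve, we degenerate the Cox ring of the moduli of quasi-parabolic principal $Spin_N(\C)$ bundles to the algebra of an affine semigroup, preserving the weights and the level. The semigroup, which need not be saturated, comes from a valuation built out of Gram determinants. Its finite generation is deduced from a general criterion for flags of divisors on varieties of Fano type. For even $N$ the same valuation gives a semigroup which counts conformal blocks and has a rational polyhedral closed cone.
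\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth complex projective curve $(C,\vec p)$ of genus $g$ with $n$ marked points, $2g-2+n>0$, and a simple, simply connected group $G$. The Cox ring of the stack $\cM_{C,\vec p}(G)$ of principal $G$-bundles with Borel reductions at $\vec p$ is the sum of all spaces of conformal blocks \cite{LS}, \cite{M1},
\begin{equation}
V_{C,\vec p}(G)=\bigoplus_{\vec\lambda,L}V_{C,\vec p}(\vec\lambda,L).
\end{equation}
Manon \cite[Theorem 1]{M2} found toric degenerations of this algebra for $G=SL_3(\C)$, and Fei \cite{Fe} has recently done so for all groups of type $A$. Here we treat all groups of type $B$.

By an affine semigroup we mean a finitely generated subsemigroup of a lattice, saturated or not. The symbol $\Rightarrow$ stands for a finite sequence of flat degenerations. In Section \ref{state} we define a semigroup $\cS$ for $G=Spin_N(\C)$, and glue copies of it to a semigroup $\cS_\Gamma$ along any connected trivalent graph $\Gamma$ with first Betti number $g$ and $n$ leaves. Each element of $\cS_\Gamma$ has a degree $(\vec\lambda,L)$. The following is proved in Section \ref{gensec}.

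\begin{theorem}\label{main}
Let $N\geq5$ be odd. For all $(C,\vec p)$ and $\Gamma$ as above, $\cS_\Gamma$ is an affine semigroup, and there is a degeneration which preserves the grading by weights and level,
\begin{equation}
V_{C,\vec p}(Spin_N(\C))\Rightarrow\C[\cS_\Gamma].
\end{equation}
\end{theorem}

\noindent
One degeneration therefore serves all line bundles at once. Let $\cS_\Gamma(\vec\lambda,L)$ consist of the elements whose degree is a non-negative integer multiple of $(\vec\lambda,L)$.

\begin{corollary}\label{weights}
Let $N\geq 5$ be odd and $L>0$. The dimension of $V_{C,\vec p}(\vec\lambda,L)$ is the number of elements of $\cS_\Gamma$ of degree $(\vec\lambda,L)$. The semigroup $\cS_\Gamma(\vec\lambda,L)$ is affine, and
\begin{equation}
\bigoplus_{k\geq0}V_{C,\vec p}(k\vec\lambda,kL)\Rightarrow\C[\cS_\Gamma(\vec\lambda,L)].
\end{equation}
\end{corollary}

In type $D$ we do not obtain finite generation. Section \ref{even} contains the following weaker result.

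\begin{theorem}\label{D}
Let $N\geq6$ be even. The dimension of $V_{C,\vec p}(\vec\lambda,L)$ is the number of elements of $\cS_\Gamma$ of degree $(\vec\lambda,L)$, and the closed convex cone spanned by $\cS_\Gamma$ is rational polyhedral.
\end{theorem}

For $SL_2(\C)$, toric degenerations are due to Sturmfels and Xu \cite{StXu} in genus $0$ and to Manon \cite{M1} in general. The paper \cite{M1} also reduces the problem for any $G$ to the algebra $V_{0,3}(G)$ of the three-pointed line. For $SL_3(\C)$ this algebra is a hypersurface ring \cite{M2}. Fei identifies it, in all of type $A$, with an upper Laurent phenomenon algebra, and obtains normal Gorenstein limits \cite[Corollary 8.13]{Fe}. Finite generation of $V_{C,\vec p}(G)$ itself was proved by Belkale and Gibney \cite{BG} and Moon and Yoo \cite{MY} in type $A$, and by Zhang and Zhou \cite{ZZ} for the classical groups.

We use neither a presentation nor a basis of $V_{0,3}(G)$. Instead we write down a family of anticanonical $\Q$-divisors on $\cM_{0,3}(G)$ as monomials in Gram determinants. These determinants play a part similar to that of Fei's determinant seed, but they occur with fractional exponents. The divisors single out a flag of log canonical places, and Theorem \ref{fg} shows that such a flag has a finitely generated value semigroup when the place is unique at each step. Uniqueness is the only point at which we need $N$ to be odd. For other work on Okounkov cones of Mori dream spaces see \cite{SS}, \cite{PU}. Finite generation of value semigroups can fail even on toric surfaces \cite{AHKSW}.

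Our valuation is explicit, but the proof does not list generators of $\cS$. We do not treat the symplectic and exceptional groups. Two problems remain for the orthogonal groups.

\begin{problem}
For odd $N$, find generators of $\cS$ and inequalities for its cone.
\end{problem}

\begin{problem}
Decide whether $V_{0,3}(Spin_N(\C))$ has a multigraded toric degeneration for all even $N$.
\end{problem}

\section{Description of the degenerations}\label{state}

From now on $G=Spin_N(\C)$ with $N\geq5$, and $m=\lfloor (N-1)/2\rfloor$. Congruences between indices are taken modulo $2$. Write the standard representation $Q=\C^N$ as the orthogonal sum of hyperbolic planes
\[
H_j=\langle e_j,f_j\rangle,\qquad (e_j,e_j)=(f_j,f_j)=0,\quad (e_j,f_j)=1,
\]
indexed by $1\leq j\leq N-1$, $j\not\equiv N$, and, if $N$ is odd, a line spanned by a unit vector $w$. Let $T\subset G$ be the maximal torus which is diagonal in this basis.

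We order the basis in two ways. Put $b^+_j=b^-_{j+1}=e_j$ and $b^+_{j+1}=b^-_j=f_j$, and put $b_1^\pm=w$ if $N$ is odd. Let $W_j^\pm=\langle b^\pm_1,\ldots,b^\pm_j\rangle$. A \emph{cut} is an index $j\equiv N$ with $1\leq j\leq N-2$. For a cut, $W_j^+=W_j^-$ is nondegenerate. The first cut is denoted $o$, so $o=1$ for odd $N$ and $o=2$ for even $N$.

A point of $G/B$ is an isotropic flag $F_1\subset\cdots\subset F_m$. We represent it by a frame $v_1,\ldots,v_m$ with $F_t=\langle v_1,\ldots,v_t\rangle$, and define
\begin{equation}
\gamma^\pm_{j,t}=\det\operatorname{Gram}(b_1^\pm,\ldots,b_j^\pm,v_1,\ldots,v_t),\qquad 1\leq t\leq m,\quad t\leq j\leq N-t.
\end{equation}
These are $T$-eigensections of line bundles on $G/B$. Put $x_j=(e_j,v_1)$ and $y_j=(f_j,v_1)$. For $j\equiv N$ let $q_j$ be the squared length of the projection of $v_1$ to $W_j^\pm$, so that $q_{j+1}-q_{j-1}=2x_jy_j$ and $q_N=0$. Up to sign, $\gamma^\pm_{j,1}=q_j$ if $j$ is a cut, and otherwise $\gamma^+_{j,1}=x_j^2$ and $\gamma^-_{j,1}=y_j^2$.

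Let $\K=\C(G/B)^T$. It contains the functions
\begin{align}
u^\pm_{1,j}&=\frac{q_{j+1}}{q_{j-1}}, && j\not\equiv N,\quad 2\leq j\leq N-3,\\
u^\pm_{t,j}&=\frac{\gamma^\pm_{j+1,t}\,\gamma^\pm_{j,t-1}}{\gamma^\pm_{j,t}\,\gamma^\pm_{j+1,t-1}}, && 2\leq t\leq m,\quad t\leq j\leq N-t-1.
\end{align}
We call the pair $(t,j)$ a \emph{cell} in row $t$. There are $d=\dim G/B-\dim T$ cells. We order them by increasing $t$, and within a row by decreasing $j$, and write $u_1^\pm,\ldots,u_d^\pm$ for the functions in this order.

A \emph{divisor} of a function field is a divisorial valuation. A \emph{flag} on $\K$ is a sequence $E_1,\ldots,E_d$, where $E_1$ is a divisor of $\K$ and $E_{i+1}$ is a divisor of the residue field of $E_i$. After a choice of uniformizers it defines a valuation $\nu:\K^*\to\Z^d$ with residue field $\C$, for the lexicographic order. By Lemma \ref{roots} below, $\K$ is finite over $\C(u_1^+,\ldots,u_d^+)$. We fix a flag on $\K$ which lies over the coordinate flag
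\begin{equation}\label{coord}
\{u_1^+=0\}\supset\{u_1^+=u_2^+=0\}\supset\cdots.
\end{equation}

The field $\K$ is the function field of $\cM=\cM_{0,3}(G)$, see Section \ref{three}. The line bundles on $\cM$ with a nonzero rational section form a free abelian group, which we identify with $\Z^\rho$ by choosing divisors $D_1,\ldots,D_\rho$ that represent a basis. Then
\begin{equation}\label{cox}
V_{0,3}(G)=\bigoplus_{a\in\Z^\rho}R_a,\qquad R_a=H^0\Big(\cM,\sum a_iD_i\Big)\subset\K.
\end{equation}

\begin{definition}
Let $\cS=\{(a,\nu(f)) : 0\neq f\in R_a\}$. Through $a$, an element of $\cS$ has three weights and a level. Number the three half-edges at each trivalent vertex $v\in V(\Gamma)$. Let $\cS_\Gamma\subset\cS^{V(\Gamma)}$ consist of the tuples which have a common level and dual weights at the two ends of each internal edge. The degree of such a tuple is given by its leaf weights and its level.
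\end{definition}

The same matching conditions select a sum of graded components in $\bigotimes_{v\in V(\Gamma)}V_{0,3}(G)$. This is a subalgebra, which we call $V_\Gamma(G)$.

\begin{theorem}[Manon, {\cite[Theorem 1.1]{M1}}]\label{manon}
There is a degeneration $V_{C,\vec p}(G)\Rightarrow V_\Gamma(G)$ which preserves the weights and the level.
\end{theorem}

\section{Valuations with finitely generated semigroups}\label{valsec}

In this section $\K$ is any function field over $\C$, of transcendence degree $d$. A \emph{model} is a normal projective variety with function field $\K$. A \emph{$\Q$-function} is a formal root of an element of $\K^*$, and a \emph{$\Q$-form} is a formal root $\varpi^{1/k}$ of a nonzero rational $k$-canonical form $\varpi$. Both are taken up to constants.

For a $\Q$-form $\omega$ and a divisor $E$ put $A(E,\omega)=1+\ord_E\omega$. This is the log discrepancy of $E$ for the divisor $\Delta_X(\omega)=-\dv\omega$ on any model $X$, and $K_X+\Delta_X(\omega)\sim_\Q0$. In a finite extension of fields, $A$ is multiplied by the ramification index. A $\Q$-function with $\ord_E=0$ has a residue along $E$, and so does a $\Q$-form with $A(E,\omega)=0$.

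\begin{definition}\label{plt}
A \emph{plt flag} consists of a flag $E_1,\ldots,E_d$, a $\Q$-form $\omega$ and $\Q$-functions $\pi_1,\ldots,\pi_d$. If $d>0$ they must satisfy the following conditions.
\begin{enumerate}
\item $A(E_1,\omega)=0$, $\ord_{E_1}\pi_1>0$, and $\ord_{E_1}\pi_i=0$ for $i>1$.
\item For all small rational $\epsilon>0$, every divisor $E$ satisfies
\[
A(E,(\pi_1\cdots\pi_d)^\epsilon\omega)>0,\qquad A(E,(\pi_2\cdots\pi_d)^\epsilon\omega)\geq0,
\]
and equality holds for only finitely many $E$.
\item $E_2,\ldots,E_d$ and the residues of $\omega,\pi_2,\ldots,\pi_d$ form a plt flag on the residue field of $E_1$.
\end{enumerate}
The plt flag is \emph{strict} if equality in (2) holds only for $E_1$, and the plt flag in (3) is strict. For $d=0$ there is no condition.
\end{definition}

Fix a plt flag, with valuation $\nu$. By (1) and (3) the vectors $\nu(\pi_i)$ are a basis of $\Q^d$. In particular the $\pi_i$ are algebraically independent.

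\begin{lemma}\label{rigid}
If the flag is strict and $\iota\in\operatorname{Aut}(\K/\C)$ fixes $\omega$ and all $\pi_i$, then $\nu\circ\iota=\nu$.
\end{lemma}

\begin{proof}
The divisor $E_1$ is determined by $\omega$ and the $\pi_i$, so $\iota$ fixes it. By induction $\iota$ fixes the whole flag, and hence the valuation ring of $\nu$. The induced automorphism of $\Z^d$ fixes each $\nu(\pi_i)$, so it is the identity.
\end{proof}

Write $\pi^\delta=\prod\pi_i^{\delta_i}$. Call a divisor $E$ \emph{admissible} if $A(E,\pi^\delta\omega)\leq1$ for all small $\delta\in\Q^d_{\geq0}$. Call a model $X$ admissible if all its prime divisors are. This means that $\Delta_X(\pi^\delta\omega)\geq0$ for all small $\delta\geq 0$.

We use three results of \cite[\S1.3, \S1.4]{BCHM}. Any finite set of exceptional divisors with log discrepancy at most $1$ over a klt pair is the set of exceptional divisors of a $\Q$-factorial projective model. A $\Q$-factorial variety of Fano type is a Mori dream space. On such a variety, a minimal model program for any divisor over any base can be run to its end.

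\begin{lemma}\label{extract}
Let $X$ be an admissible model. Given finitely many admissible divisors, there is a $\Q$-factorial admissible model $X'\to X$ whose prime divisors are these and those of $X$. Every $\Q$-factorial admissible model is of Fano type.
\end{lemma}

\begin{proof}
Put $\Delta=\Delta_X((\pi_1\cdots\pi_d)^\epsilon\omega)$. The pair $(X,\Delta)$ is klt, which gives the first claim. For small $\epsilon$ we also have $\Delta-\epsilon\dv\pi_i\geq0$ for each $i$. As the $\pi_i$ are algebraically independent, $\Delta$ is big. Since $K_X+\Delta\sim_\Q0$, the second claim follows.
\end{proof}

Let $\sigma$ be a finitely generated cone in a rational vector space, and let $a\mapsto D(a)$ be a linear map from $\sigma$ to the $\Q$-divisors on a model $X$. We consider the convex cone
\begin{equation}
\cC(X,\sigma)=\{(a,\nu(f)) : a\in\sigma,\ f\text{ a $\Q$-function},\ \dv f+D(a)\geq0\}.
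\end{equation}
No closure is taken here.

\begin{theorem}\label{fg}
For a strict plt flag and an admissible model $X$, every cone $\cC(X,\sigma)$ is finitely generated.
\end{theorem}

The proof restricts sections to $E=E_1$. Let $\nu'$ be the valuation on $\C(E)$ defined by $E_2,\ldots,E_d$. Suppose that $X$ is an admissible model which contains all the divisors for which equality holds in Definition \ref{plt}(2). Then $(X,\Delta_X((\pi_2\cdots\pi_d)^\epsilon\omega))$ is plt, so $E$ is normal \cite[Proposition 5.51]{KM}. The different of an effective boundary is effective \cite[\S4.1]{Ko}. Applying this to the forms $\pi^\delta\omega$ with $\delta_1=0$ shows that $E$ is an admissible model for the residual flag.

Sections on $E$ need not extend to $X$, but the next lemma says that their values do. The case division in its proof is familiar from work on disconnected log canonical loci, see Fujino \cite{Fu} and \cite[\S4.4]{Ko}.

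\begin{lemma}\label{lift}
Let the flag be strict, and let $X$ be a $\Q$-factorial admissible model containing $E$. Let $M$ be a semiample $\Q$-divisor whose support does not contain $E$. Let $h$ be a $\Q$-function on $E$ with $\dv h+M|_E\geq0$. Then there is a $\Q$-function $f$ on $X$ with
\[
\dv f+M\geq0,\qquad \ord_Ef=0,\qquad \nu'(f|_E)=\nu'(h).
\]
\end{lemma}

\begin{proof}
Let $\phi:X\to Z$ be the contraction defined by $M$. After adding a principal $\Q$-divisor we may assume $M=\phi^*H$, where $H$ is ample and its support does not contain $\phi(E)$. Run a $(-E)$-minimal model program over $Z$. Each contracted ray is $E$-positive, so $E$ is not contracted. The result is again admissible, and $E$ is normal on it. Sections of the pullbacks of $H$ to $X$ and to $E$ do not depend on the normal model over $Z$. So we may replace $X$ by this result, and one of two cases occurs.

Suppose first that $-E$ is nef over $Z$. Since $X$ is of Fano type, Kawamata--Viehweg vanishing gives $R^1\phi_*\mathcal O_X(-E)=0$. So $\mathcal O_Z\to\phi_*\mathcal O_E$ is surjective. By Serre vanishing a power of $h$ extends to $X$, and we are done.

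Otherwise there is a Mori fiber space $\psi:X\to Y$ over $Z$ with $E$ relatively ample. Let $H_Y$ be the pullback of $H$. The map $E\to Y$ is surjective, so a $\Q$-Cartier divisor on $Y$ is effective if its pullback to $E$ is. It therefore suffices to find a $\Q$-function $f$ on $Y$ such that, on $E$, we have $\dv f+\psi^*H_Y\geq0$ and $\nu'(f)=\nu'(h)$.

A power of $h$ is regular on the generic fiber of $E\to Y$, and so is algebraic over $\C(Y)$. If the general fiber of $E\to Y$ is connected, normality of $E$ shows that this power lies in $\C(Y)$, and we take $f=h$. This happens whenever $\psi$ has relative dimension at least $2$, because $E$ is relatively ample.

In the remaining case the general fiber $\ell$ of $\psi$ is a smooth rational curve and $E\cdot\ell\geq2$. For small $\delta\geq0$ with $\delta_1=0$, the effective divisor $\Delta_X(\pi^\delta\omega)$ contains $E$ with coefficient $1$ and has degree $2$ on $\ell$. Hence $E\cdot\ell=2$, and $E$ is its only horizontal component. Let $\iota$ be the involution of $\C(E)$ over $\C(Y)$. Varying $\delta$, we see that $\dv\pi_i$ is vertical for $i\geq2$. So these $\pi_i$ come from $Y$, and their residues are fixed by $\iota$.

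On the geometric generic fiber, $\omega$ is the product of a form from $Y$ with $d\zeta/\zeta$, where $\zeta=0,\infty$ are the two points of $E$. The residues at these points differ only by sign, so $\iota$ also fixes the residue of $\omega$. By Lemma \ref{rigid}, $\nu'(\iota h)=\nu'(h)$. As $\iota$ is birational over $Y$, we have $\dv(\iota h)+\psi^*H_Y\geq0$ on $E$. Thus $f=(h\cdot\iota h)^{1/2}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
We use induction on $d$, the case $d=0$ being trivial. Neither strict transform to a small $\Q$-factorialization nor pullback from a $\Q$-factorial model changes the cone. So by Lemma \ref{extract} we may assume that $X$ is $\Q$-factorial and contains $E$.

Let $z$ be the uniformizer of $E$ used in $\nu$. If $\ord_Ef=0$ then $\nu(z^bf)=(b,\nu'(f|_E))$. Let $D(a,b)$ be $D(a)+b\dv z$ with its component along $E$ deleted. Then $\dv(z^bf)+D(a)\geq0$ if and only if
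\begin{equation}\label{split}
b+\mult_ED(a)\geq0\quad\text{and}\quad \dv f+D(a,b)\geq0.
\end{equation}

Now $X$ is a Mori dream space. By \cite[Proposition 1.11]{HK}, the pairs $(a,b)$ which satisfy the first inequality and for which the class of $D(a,b)$ is effective are covered by finitely many finitely generated cones with the following property. On each of them $D(a,b)=M(a,b)+M'(a,b)$ with both terms linear, $M'$ is the asymptotic fixed part, and $M$ is semiample on a fixed small $\Q$-factorial modification of $X$.

A solution of (\ref{split}) with $\ord_Ef=0$ can exist only on the face $\tau$ of such a cone where $\mult_EM'=0$. There the second inequality is equivalent to $\dv f+M\geq0$. The small modification is admissible. Let $E_\tau$ be the transform of $E$ on it. By Lemma \ref{lift}, the part of $\cC(X,\sigma)$ over $\tau$ is the cone $\cC(E_\tau,\tau)$ of the linear map $(a,b)\mapsto M(a,b)|_{E_\tau}$. This is finitely generated by induction. So $\cC(X,\sigma)$ is convex and is a finite union of finitely generated cones.
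\end{proof}

\section{Gram determinants associated to $so_N(\C)$}\label{gram}

We return to $\K=\C(G/B)^T$ and make the flag of Section \ref{state} into a plt flag. The $\gamma^\pm_{j,t}$ are contiguous principal minors of the Gram matrix of $v_m,\ldots,v_1,b^\pm_1,\ldots,b^\pm_N$. Related coordinates on symmetric matrices appear in the work of Joe \cite{J} and of Kenyon and Pemantle \cite{KP}.

Until Lemma \ref{orient} we fix one sign and omit it. Let $t\geq2$, and suppose that $\gamma_{j,t-1}\neq0$ for $t-1\leq j\leq N-t+1$, as is true for $t=2$. Then each $W_j+F_{t-1}$ is generically nondegenerate. So the images of $W_j\cap F_{t-1}^\perp$ form a complete flag of nondegenerate subspaces, of dimensions $k=j-t+1$, in the space $Q_{t-1}=F_{t-1}^\perp/F_{t-1}$ of dimension $r=N-2t+2$. Their discriminants are $\pm\gamma_{j,t-1}$ up to squares.

Let $\xi_1,\ldots,\xi_r$ be the coordinates of $v_t$ in an orthonormal basis adapted to this flag. Put $P_k=\xi_1^2+\cdots+\xi_k^2$, so $P_r=0$. The projection of $v_t$ to $W_j+F_{t-1}$ is orthogonal to $F_{t-1}$ and has squared length $P_k$. Since $v_t$ is isotropic, we obtain
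\begin{equation}\label{schur}
\gamma_{j,t}=-P_k\,\gamma_{j,t-1},\qquad u_{t,j}=\frac{P_{k+1}}{P_k},\qquad 1-u_{t,j}=-\frac{\xi_{k+1}^2}{P_k}.
\end{equation}
In particular all the $\gamma_{j,t}$ are nonzero, by induction. In the first row we have
\begin{equation}\label{first}
1-u_{1,j}=-2x_jy_j/q_{j-1}.
\end{equation}

\begin{lemma}\label{roots}
The $u_i$ are a transcendence basis of $\K$, and $\K$ is contained in the field $\tilde\K$ generated by all $\sqrt{u_i}$ and $\sqrt{1-u_i}$.
\end{lemma}

\begin{proof}
Represent the generic $T$-orbit by a frame over an algebraic closure $\bar\K$. Scale $v_1$ so that $q_o=1$, and act by $T$ so that $x_j=y_j$ for all $j$. For each cut, $q_j$ is now a monomial in the $u_i$. By (\ref{first}) and the relation $2x_jy_j=q_{j+1}-q_{j-1}$ at the end planes, $v_1$ is defined over $\tilde\K$. Moreover every $\gamma_{j,1}$ is a square in $\tilde\K$.

Suppose that $v_1,\ldots,v_{t-1}$ are defined over $\tilde\K$ and that all $\gamma_{j,t-1}$ are squares there. Then the adapted orthonormal basis of $Q_{t-1}$ is defined over $\tilde\K$. Scale $v_t$ so that $P_1=1$. By (\ref{schur}) and $\xi_r^2=-P_{r-1}$, all $\xi_k$ lie in $\tilde\K$ and all $\gamma_{j,t}$ are squares. So the generic orbit has a point over $\tilde\K$, which gives $\K\subset\tilde\K$. The first claim follows because there are $d$ cells.
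\end{proof}

\begin{lemma}\label{unique}
If $N$ is odd, only one flag on $\K$ lies over the coordinate flag (\ref{coord}).
\end{lemma}

\begin{proof}
We claim that no nonempty product of distinct $1-u_i$ is a square in $\K$. By Lemma \ref{roots} and Kummer theory, $\K$ is obtained from $\C(u_1,\ldots,u_d)$ by adjoining the square roots of a group $\Lambda$ of square classes of monomials in the $u_i$ and $1-u_i$. The claim says that the valuation of the coordinate flag embeds $\Lambda$ in $(\Z/2)^d$. Every extension of that valuation then has ramification index at least $|\Lambda|$, which is the degree. So the extension is unique.

To prove the claim, let $\F_t$ be the function field of the frames $(v_1,\ldots,v_t)$. It is algebraically closed in $\F_m\supset\K$, because each further vector ranges over a geometrically irreducible quadric. Call $\gamma_{j,t}$ \emph{interior} if $t\geq2$ and $t<j<N-t$. For fixed $t$ these are, up to factors from $\F_{t-1}$, the functions $P_2,\ldots,P_{r-2}$. On the quadric $P_r=0$ they cut out reduced divisors without common components. By looking at the largest $t$ which occurs, we see that a nonempty product of distinct interior $\gamma_{j,t}$, multiplied by any element of $\F_1^*$, is not a square in $\F_m$.

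Suppose that the product of the $1-u_{t,j}$ over a set $I$ of cells is a square. By the Desnanot--Jacobi identity for a symmetric matrix, the polynomial
\[
\gamma_{j,t}\gamma_{j+1,t-1}-\gamma_{j+1,t}\gamma_{j,t-1}
\]
is a square. So $1-u_{t,j}$ equals $\gamma_{j,t}\gamma_{j+1,t-1}$ up to squares when $t\geq2$. An interior $\gamma_{j,t}$ thus occurs for the cell $(t,j)$, for the cell $(t+1,j-1)$ if $j\geq t+2$, and for no other. It must occur an even number of times. Hence the cells of $I$ outside the first row form complete antidiagonals on which $j+t$ is constant, and none of these contains a cell $(t,t+1)$. Each therefore runs from $(2,2t-2)$ to $(t,t)$ for some $2\leq t\leq m$, and contributes $\gamma_{t,t}\gamma_{2t-1,1}$.

The determinant $\gamma_{t,t}=\pm\det((b_i,v_l))_{i,l\leq t}^2$ is a square. As $N$ is odd, $2t-1$ is a cut and $\gamma_{2t-1,1}=\pm q_{2t-1}$. So
\[
\prod_{(1,j)\in I}x_jy_jq_{j-1}\cdot\prod_{t\geq2,\ (t,t)\in I}q_{2t-1}
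\]
is a square in $\F_1$. If $(1,j)\in I$, then $j\leq N-3$ and this product has order one along $x_j=0$. So $I$ has no cell in the first row. Finally $q_3,q_5,\ldots,q_{N-2}$ cut out reduced divisors without common components on the isotropic cone. So $I$ is empty.
\end{proof}

Both orders of the basis will be needed in Section \ref{three}. They define the same flag, for the following reason.

\begin{lemma}\label{orient}
We have $\nu(u_i^-)=\nu(u_i^+)$ for all $i$. Hence our flag also lies over the coordinate flag of $\C(u_1^-,\ldots,u_d^-)$.
\end{lemma}

\begin{proof}
There is nothing to prove for the $c$ cells of the first row. Extend the valuation defined by $E_1,\ldots,E_c$ to $\bar\K$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. The two flags in $Q_1$ differ only at the images of $W^\pm_j\cap v_1^\perp$, where $(1,j)$ is a cell. Let $v'$ be the projection of $v_1$ to $W_{j-1}$ and put $q=q_{j-1}$. These two images are obtained from the preceding subspace by adding one of the vectors
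\[
e'=e_j-(x_j/q)v',\qquad f'=f_j-(y_j/q)v',
\]
both orthogonal to that subspace. We have $(e',e')=x_j^2/q$, $(f',f')=y_j^2/q$ and $(e',f')=1+x_jy_j/q$. The squared sine of the angle between $e'$ and $f'$ is therefore
\[
1-\frac{(q+x_jy_j)^2}{x_j^2y_j^2}=-\frac{4u_{1,j}}{(1-u_{1,j})^2}\in\mathfrak m.
\]
So the two adapted orthonormal bases of $Q_1$ can be chosen to differ by a matrix congruent to $1$ modulo $\mathfrak m$.

In these bases the flag $(F_t/F_1)$ gives two $\mathcal O$-points $\phi^\pm$ of the flag variety of $SO_{N-2}(\C)$ with the same reduction. The $u_i^\pm$ with $i>c$ are the values at $\phi^\pm$ of fixed rational functions on this variety, whose dimension is $d-c$. The $u_i^+$ are units with algebraically independent residues. So $\phi^+$ embeds the function field of the variety in $\bar\K$, and the valuation is trivial on it. Thus the common reduction is the generic point, and $u_i^-\equiv u_i^+$ modulo $\mathfrak m$. This proves the first claim. The vectors $\nu(u_i^\pm)$ form a triangular matrix with positive diagonal, which gives the second.
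\end{proof}

Define
\begin{equation}
\omega^\pm=\bigwedge_{i=1}^d\frac{du_i^\pm}{u_i^\pm\sqrt{1-u_i^\pm}},\qquad \pi^\pm_{t,j}=\prod_{t'\geq t,\ j'\leq j}u^\pm_{t',j'},
\end{equation}
where the product runs over cells. From now on $\omega$, $\pi_{t,j}$ and $\gamma_{j,t}$ without a sign denote the geometric means of their two versions. We list the $\pi_{t,j}$ as $\pi_1,\ldots,\pi_d$ in the order of the cells.

\begin{proposition}\label{flag}
The flag $E_1,\ldots,E_d$, the form $\omega$ and the $\pi_i$ are a plt flag. It is strict if $N$ is odd.
\end{proposition}

\begin{proof}
First fix a sign. The function $\pi_i^\pm$ is $u_i^\pm$ times a product of later $u_l^\pm$. On $\PP^1$, the form $u^\eta\,du/(u\sqrt{1-u})$ has boundary
\[
(1-\eta)[0]+\tfrac12[1]+(\tfrac12+\eta)[\infty].
\]
So the two forms in Definition \ref{plt}(2) have simple normal crossing boundaries on $(\PP^1)^d$. All their coefficients are less than $1$, except that the second has coefficient $1$ along $u^\pm_1=0$. Passing to the finite extension $\K$, we get (1) and (2), with equality exactly for the divisors over $u^\pm_1=0$. The residues have the same shape in the variables $u^\pm_2,\ldots,u^\pm_d$, so the argument repeats.

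By Lemma \ref{orient} this applies to the same flag $E_1,\ldots,E_d$ for both signs. Orders and log discrepancies of geometric means are averages, and residues commute with geometric means. So $\omega$ and the $\pi_i$ give a plt flag, and equality in (2) forces equality for the sign $+$. Lemma \ref{unique} now gives strictness for odd $N$.
\end{proof}

Contraction with the vector fields of $T$ identifies $T$-invariant top forms on $G/B$ with top forms of $\K$. In this way $\omega^{-2}$ is a root of a rational pluri-anticanonical section on $G/B$, which we write as a function of the frame.

\begin{lemma}\label{volume}
We have $\omega^{-2}=\Phi$, where
\begin{equation}
\Phi=\prod_{j=2}^{N-1}\gamma_{j,\min(j-1,N-j)}.
\end{equation}
The factors of $\Phi$ are the $\gamma_{t+1,t}$ and $\gamma_{N-t,t}$ with $1\leq t\leq m$, each taken once.
\end{lemma}

\begin{proof}
The variety $G/B$ is a tower of quadric bundles. Its canonical bundle is trivialized on frames by the product of the $G$-invariant relative forms $\Omega_t$, where $\Omega_t$ is the contraction of $d\xi_1\cdots d\xi_{r-1}/\xi_r$ with the Euler field. Let $\omega_t^\pm$ be the factor of $\omega^\pm$ from row $t$. We ignore constants.

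For $t\geq2$ we have $d\xi_1\cdots d\xi_{r-1}/\xi_r=dP_1\cdots dP_{r-1}/(\xi_1\cdots\xi_r)$. By (\ref{schur}), $(\xi_1\cdots\xi_r)^2=P_1\prod_{k<r}P_k\prod_j(1-u^\pm_{t,j})$. Therefore
\[
\Big(\frac{\Omega_t}{\omega_t^\pm}\Big)^2=\prod_{k=2}^{r-1}P_k=\prod_{j=t+1}^{N-t}\frac{\gamma^\pm_{j,t}}{\gamma^\pm_{j,t-1}}.
\]
For $t=1$ we use $dx_j\,dy_j=d(x_jy_j)\,d\log(x_j/y_j)$. After contraction with $T$, the invariant form on the isotropic cone is the wedge of the $dq_j$ over all cuts, divided by $\sqrt{q_1}$ if $N$ is odd. By (\ref{first}) and $q_{N-2}=-2x_{N-1}y_{N-1}$,
\[
\Big(\frac{\Omega_1}{\omega^\pm_1}\Big)^2=q_{N-2}\prod_{\text{cuts }j\geq2}q_j\prod_{\text{cells }(1,j)}x_jy_j=\prod_{j=2}^{N-1}\gamma_{j,1}.
\]
Multiply over $t$ and take the geometric mean over the signs. The product telescopes to $\Phi$.
\end{proof}

\begin{lemma}\label{monomial}
For small $\delta\in\Q_{\geq0}^d$, the function $(\pi^\delta\omega)^{-2}=\Phi\pi^{-2\delta}$ is a monomial in the $\gamma_{j,t}$ with non-negative exponents. Let $c_j$ be the sum over $t$ of the exponents of $\gamma_{j,t}$. Then $c_j\leq1$ for $j>o$. If $N$ is odd then $c_1=O(\delta)$, and if $N$ is even then $c_1=0$ and $c_2=1+O(\delta)$.
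\end{lemma}

\begin{proof}
For $t\geq2$, multiplication along each row gives
\[
\pi_{t,j}=\prod_{s=t}^{\min(j,m)}\frac{\gamma_{J_s,s}\,\gamma_{s,s-1}}{\gamma_{J_s,s-1}\,\gamma_{s,s}},\qquad J_s=\min(j+1,N-s).
\]
Here $\gamma_{s,s-1}$ is a factor of $\Phi$. So is $\gamma_{J_s,s}$ if $J_s=N-s$ or $s=j$. In all other cases $s+1\leq\min(j,m)$ and $J_{s+1}=J_s$, so $\gamma_{J_s,s}$ cancels against the next denominator. Thus only factors of $\Phi$ remain in the numerator. The factor $\gamma_{j+1,t-1}$ remains in the denominator, and $\pi_{t,j}$ does not change any of the sums $c_i$.

In the first row, $\pi_{1,j}=(\gamma_{j+1,1}/\gamma_{o,1})\,\pi_{2,j}$. The new factor $\gamma_{j+1,1}$ cancels against the denominator of $\pi_{2,j}$. A negative power of $\pi_{1,j}$ lowers $c_{j+1}$, raises $c_o$, and fixes the other sums. For $\delta=0$ we have $c_1=0$ and $c_2=\cdots=c_{N-1}=1$, and the lemma follows.
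\end{proof}

\section{The algebra of conformal blocks $V_{0,3}(Spin_N(\C))$}\label{three}

We first describe the smooth stack $\cM$ in codimension one. Put the marked points at $0,\infty,1$, and let $\varepsilon_j$ be the weight of $e_j$. The finite parts of the simple affine roots can be taken to be the following, and we attach each of them to a cut:
\begin{itemize}
\item $\varepsilon_{j+1}-\varepsilon_{j-1}$, at each cut $j\geq2$;
\item $-\varepsilon_{N-3}-\varepsilon_{N-1}$, at the cut $N-2$;
\item $\varepsilon_2$ for odd $N$, or $\varepsilon_1+\varepsilon_3$ for even $N$, at the cut $o$.
\end{itemize}
For such a root $\alpha$, let $X_\alpha$ be a root vector and $U_\alpha$ its root group. Put $B_\alpha=TU_\alpha$, and let $L_\alpha$ be the group generated by $T$ and $U_{\pm\alpha}$.

By the Birkhoff decomposition (see for example \cite[\S1]{HNY}), the points of the stack of $G$-bundles with Borel reductions at $0$ and $\infty$ are indexed by the affine Weyl group, with codimension equal to length. The open point has automorphism group $T$. The open point and the point of the simple reflection for $\alpha$ form an open substack $[B_\alpha\backslash L_\alpha/B_\alpha]$. Here $L_\alpha$ is the common Levi factor of the two opposite minimal parahoric subgroups, mapped to $G$ by evaluation at $1$. We now add the flag at $1$. Outside codimension two, $\cM$ is then covered by the open substacks
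\begin{equation}
\cM_\alpha=[B_\alpha\backslash(\PP^1\times G/B)],\qquad \PP^1=L_\alpha/B_\alpha.
\end{equation}
Each is the union of $\cM^\circ=[T\backslash G/B]$ and one divisor $[B_\alpha\backslash G/B]$, which lies over the fixed point $\infty\in\PP^1$. In particular $\C(\cM)=\K$.

\begin{lemma}\label{DM}
The stack $\cM$ is Deligne--Mumford outside codimension two.
\end{lemma}

\begin{proof}
The points of $G/B$ with infinite stabilizer in $T$ lie on finitely many flag varieties of proper Levi subgroups, and these have codimension at least two. It remains to show that $B_\alpha$ has finite generic stabilizer on $G/B$. Choose a Borel subgroup $TU$ for which $\alpha$ is simple. The stabilizer of a general flag in this subgroup is $uTu^{-1}$, with $u\in U$ general. Suppose that $0\neq h\in\operatorname{Lie}T$ and $\operatorname{Ad}_uh\in\operatorname{Lie}B_\alpha$. The components along the simple roots show that all simple roots other than $\alpha$ vanish on $h$. This determines $h$ up to scale. Its $U$-orbit is a translate of the nilradical of a maximal parabolic, so it has dimension greater than one. This contradicts $\operatorname{Ad}_uh\in h+\C X_\alpha$ for general $u$.
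\end{proof}

The extension test in the next proof is a geometric form of the description of fusion spaces by powers of root vectors in \cite{FF}.

\begin{lemma}\label{regular}
For small $\delta\in\Q_{\geq0}^d$ and sufficiently divisible $k$, the section $(\pi^\delta\omega)^{-k}$ of $K_\cM^{-k}$ is regular on $\cM$.
\end{lemma}

\begin{proof}
By Lemma \ref{monomial} it is a regular $T$-invariant section $\varphi$ on $G/B$. On the chart $(\PP^1\setminus\infty)\times G/B$ of $\cM_\alpha$ it is $\partial_s^{\otimes k}\otimes\exp(sX_\alpha)\varphi$. This extends over $s=\infty$ if $\exp(sX_\alpha)\varphi$ has degree at most $2k$ in $s$. Write $\deg_\alpha$ for this degree, which is additive on products. We must show $\deg_\alpha(\Phi\pi^{-2\delta})\leq4$.

By invariance of the quadratic form, we may apply $\exp(sX_\alpha)$ to the basis instead of the frame. The determinant $\gamma^\pm_{i,t}$ is a quadratic function of $\beta_i^\pm=b^\pm_1\wedge\cdots\wedge b^\pm_i$. Hence
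\[
\deg_\alpha\gamma_{i,t}\leq\deg_\alpha\beta_i^++\deg_\alpha\beta_i^-.
\]

Let $\alpha$ be attached to a cut $j\geq2$. There are basis vectors $e\in H_{j-1}$ and $f\in H_{j+1}$, with partners $e^*,f^*$ in the same planes, such that $X_\alpha e^*=-f$, $X_\alpha f^*=e$, and $X_\alpha$ kills the other basis vectors. So $\beta_i^\pm$ has degree $0$ if $|i-j|\geq2$, and degree $1$ if $i=j$. If $i=j\pm1$, it has degree $1$ for one order of the basis and degree $0$ for the other. This gives
\[
\deg_\alpha(\Phi\pi^{-2\delta})\leq c_{j-1}+2c_j+c_{j+1}.
\]
By Lemma \ref{monomial} the right side is at most $4$ for $j>o$, and at most $3+O(\delta)$ for $j=o=2$.

For odd $N$ there remains $\alpha=\varepsilon_2$, with $X_\alpha f_2=w$ and $X_\alpha w=-e_2$. The vectors $w$, $w\wedge e_2$ and $w\wedge f_2$ have degrees $1$, $0$ and $2$, and the other $\beta_i^\pm$ have degree $0$. So the degree is at most $2c_1+2c_2\leq2+O(\delta)$.
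\end{proof}

We now write $V_{0,3}(G)$ in terms of a piecewise linear family of divisors, in the manner of Altmann and Hausen \cite{AH}.

\begin{proposition}\label{model}
There are an admissible model $X$ and a map $a\mapsto D(a)$ from $\Q^\rho$ to its $\Q$-divisors, linear on the cones of a finite complete rational fan, such that $R_a=H^0(X,D(a))$ for all $a\in\Z^\rho$.
\end{proposition}

\begin{proof}
Let $P$ be a prime divisor of $\cM$. By Lemma \ref{DM}, its generic point has an \'etale chart, whose function field is finite over $\K$. So $\ord_P$ restricts on $\K$ to $n_P\ord_{E_P}$, for a divisor $E_P$ and an integer $n_P\geq1$. By Lemma \ref{regular},
\[
n_P\,A(E_P,\pi^\delta\omega)=1+\ord_P(\pi^\delta\omega)\leq1.
\]
So every $E_P$ is admissible.

Let $X_0$ be the GIT quotient of $G/B$ by $T$ for the anticanonical linearization. A general flag is stable, because $0$ is interior to the weight polytope. So $X_0$ is a model of $\K$. The quotient map is surjective, so each prime divisor of $X_0$ is dominated by a $T$-invariant divisor and is one of the $E_P$. Conversely, $E_P$ is a divisor on $X_0$ whenever $P$ meets the stable locus, and only finitely many $P$ do not. By Lemma \ref{extract} there is an admissible model $X$ whose prime divisors are exactly the $E_P$. In view of (\ref{cox}), we take
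\[
D(a)=\sum_E\ \min_{P:\,E_P=E}\frac{\mult_P(\sum a_iD_i)}{n_P}\ E.
\]
Only finitely many $P$ occur in the $D_i$, so this map is piecewise linear.
\end{proof}

\begin{theorem}\label{threepoint}
If $N$ is odd, then $\cS$ is an affine semigroup, and there is a flat $\Z^\rho$-graded $\C[s]$-algebra with general fiber $V_{0,3}(G)$ and special fiber $\C[\cS]$.
\end{theorem}

\begin{proof}
The rational cone spanned by $\cS$ is the union of the cones $\cC(X,\sigma)$, for $\sigma$ in the fan of Proposition \ref{model}. By Proposition \ref{flag} and Theorem \ref{fg}, it is spanned by finitely many elements of $\cS$. Let $\cS_0$ be the semigroup they generate. By Gordan's lemma, the algebra of all lattice points of the cone is a finite $\C[\cS_0]$-module. So is its submodule $\C[\cS]$, and hence $\cS$ is finitely generated.

Since $\nu$ has residue field $\C$, taking leading coefficients identifies the associated graded algebra of $V_{0,3}(G)$ with $\C[\cS]$. The family now comes from the usual Rees construction \cite{An}. Choose homogeneous elements whose values generate $\cS$, and lift a finite set of binomial generators of the ideal of $\C[\cS]$ to homogeneous relations among them. Then choose an integral weight for which the binomials are the initial forms of these relations. The Rees algebra of the resulting filtration is the required family, and all these choices respect the $\Z^\rho$-grading.
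\end{proof}

\section{The algebra of conformal blocks $V_{C,\vec p}(Spin_N(\C))$}\label{gensec}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{weights}]
Take one copy of the family of Theorem \ref{threepoint} for each $v\in V(\Gamma)$, and form their tensor product over $\C[s]$. The graded components which satisfy the matching conditions of Section \ref{state} form a subalgebra. It is a direct summand as a $\C[s]$-module, so it is flat. Its general fiber is $V_\Gamma(G)$ and its special fiber is $\C[\cS_\Gamma]$. Together with Theorem \ref{manon}, this gives
\begin{equation}
V_{C,\vec p}(G)\Rightarrow V_\Gamma(G)\Rightarrow\C[\cS_\Gamma].
\end{equation}
The intersection of an affine semigroup with a subgroup is affine, since its algebra is the ring of invariants of a diagonalizable group. This applies to $\cS_\Gamma$ and to $\cS_\Gamma(\vec\lambda,L)$. Both degenerations preserve the weights and the level. So they preserve the dimension of each graded component, and they restrict to the subalgebras in Corollary \ref{weights}.
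\end{proof}

\section{The case of even $N$}\label{even}

When $N$ is even, $\gamma^+_{2t-1,1}=\pm x_{2t-1}^2$ is a square, and the proof of Lemma \ref{unique} breaks down. We then lose control of the involution in Lemma \ref{lift}. That involution is not needed for big divisors, and these are enough to determine the closed cone.

\begin{proposition}\label{closure}
Take any plt flag and an admissible model $X$, and suppose that $D(a)$ is big for some $a\in\sigma$. Then the real closure of $\cC(X,\sigma)$ is a rational polyhedral cone.
\end{proposition}

\begin{proof}
We follow the induction in Theorem \ref{fg}. If equality holds for a divisor in Definition \ref{plt}(2) at some small $\epsilon>0$, then it holds for all $\epsilon$, because the log discrepancy is affine in $\epsilon$ and non-negative nearby. Such a divisor is therefore admissible. So we may assume that $X$ is $\Q$-factorial and contains all of them.

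We may also assume that $\sigma$ is a vector space of divisors which contains an ample divisor $H$ with $\mult_EH=0$. Indeed, choose such a space $\sigma'$ containing $D(\sigma)$. The cone $\cC(X,\sigma')$ has full dimension, and its interior projects onto the big divisors. The cone $\cC(X,\sigma)$ is its inverse image over $\sigma$, and has a point which maps to this interior. By convexity, taking this inverse image commutes with closure.

In the closure we can ignore the cones $\tau$ which do not have full dimension in $\sigma\oplus\Q$. Let $(a,b)$ be interior to one of the others. Then $(a-\epsilon H,b)\in\tau$, so $D(a,b)-\epsilon H$ has a $\Q$-section which does not vanish along $E$. It follows that $M=M(a,b)$ and $M|_{E_\tau}$ are big.

On the small modification belonging to $\tau$, let $\Delta$ be the plt boundary of $(\pi_2\cdots\pi_d)^\epsilon\omega$. The divisor $\lfloor\Delta\rfloor$ is normal, so $E_\tau$ is one of its connected components. Kawamata--Viehweg vanishing gives $H^1(kM-\lfloor\Delta\rfloor)=0$ for divisible $k$. Hence all sections of $kM|_{E_\tau}$ extend, and $\cC(X,\sigma)$ agrees with $\cC(E_\tau,\tau)$ over the interior of $\tau$. That part is dense in $\cC(E_\tau,\tau)$, whose closure is rational polyhedral by induction. So the closure of $\cC(X,\sigma)$ is convex and is a finite union of rational polyhedral cones.
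\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The valuation $\nu$ takes exactly $\dim R_a$ values on $R_a\setminus0$. With Theorem \ref{manon} this gives the counting statement.

The cone spanned by the degrees $a$ with $R_a\neq0$ has full dimension, since every divisor is a difference of effective ones. If $a$ is interior to it then $D(a)$ is big, because some $R_{a_0}$ contains $1$ and a set of generators of $\K$. By convexity, the part of the cone of $\cS$ over such $a$ is dense. So Propositions \ref{flag}, \ref{model} and \ref{closure} show that the closed cone of $\cS$ is rational polyhedral.

The cone of degrees is invariant under permuting the three weights and under dualizing all of them. By averaging, it has a rational interior point $(\lambda,\lambda,\lambda,L)$ with $\lambda=\lambda^*$. Lift this to a rational interior point of the cone of $\cS$, and place the lift at every vertex of $\Gamma$. This shows that the subspace defined by the matching conditions meets the interior of the cone of $\cS^{V(\Gamma)}$. The closed cone of $\cS_\Gamma$ is therefore the intersection of that subspace with the closed cone of $\cS^{V(\Gamma)}$, and so it is rational polyhedral.
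\end{proof}

\end{document}
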